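\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{On stable fields of weight 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krupi\'nski and Pillay that an infinite stable field is separably closed if its generic type has weight $1$. Their key lemma is obtained in a few lines from the primitive element theorem. The proof is the same in all characteristics, and needs nothing from stability theory beyond the basic properties of forking and generic types.
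\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Stability appears to leave very little room for the arithmetic of a field. An infinite field is algebraically closed if it is $\omega$-stable (Macintyre \cite{ma}), or just superstable (Cherlin and Shelah \cite{CS}), and the stable fields conjecture predicts that all infinite stable fields are separably closed. Krupi\'nski and Pillay \cite[Theorem 1.7]{KP} confirmed this when the generic type has weight $1$. Our purpose is to simplify the proof of their theorem.

Other cases of the conjecture have been settled since. They include large fields (\cite{JTWY}, with a simpler proof in \cite{KMW}), strongly stable fields (Johnson and Ye \cite{JY}), and all fields of positive characteristic (Conant, Freitag, Terry and Ye \cite{CFTY}). None of these statements contains the weight $1$ theorem, and we know of no proof of that theorem in the literature other than the original one. The arguments of \cite{JY} and \cite{CFTY} pass to finite extensions and use Kummer theory and the Artin--Schreier closedness of stable fields; \cite{JY} also uses stabilizers and canonical bases. We will need none of these tools.

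Throughout, $K$ is an infinite field, possibly with extra structure, whose theory is stable. Being separably closed is an elementary property, so we take $K$ to be a monster model. The letters $A$ and $B$ denote small subsets of $K$. For background, see \cite{pillay-book} and \cite[Chapter 5]{poizat-book}. The additive and multiplicative groups of $K$ are connected and have the same generic type \cite[Theorem 5.10]{poizat-book}. We use this in the following standard form.

\begin{fact}\label{generics}
(i) The elements generic over $A$ form a single orbit of $Aut(K/A)$, and none of them lies in $acl(A)$.\\
(ii) For $A\subseteq B$, an element $g$ is generic over $B$ if and only if it is generic over $A$ and $g\ind_A B$.\\
(iii) If $g$ is generic over $A$ and $a\in dcl(A)$ is non-zero, then $g+a$ and $ga$ are generic over $A$.
\end{fact}

Elements $g_1,\dots,g_n$ are {\em independent generics} over $A$ if each $g_i$ is generic over $A,g_{<i}$. By (ii) and the symmetry of forking, the order is irrelevant. By (i), all $n$-tuples of independent generics have the same type over $\emptyset$.

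\begin{definition}\label{weight}
The field $K$ has weight $1$ if its generic type does. Explicitly: whenever $g$ is generic over $A$ and forks over $A$ with each of $b$ and $c$, then $b$ forks with $c$ over $A$.
\end{definition}

\begin{definition}
$F_A$ is the set of elements of $K$ which are not generic over $A$.
\end{definition}

Note that $A\subseteq B$ implies $F_A\subseteq F_B$. For a regular generic type, $A\mapsto F_A$ is a pregeometry, and $K$ is algebraically closed by \cite[Theorem 1.13]{HLS}. Weight $1$ gives less. A separably closed field of characteristic $p$ and infinite degree of imperfection has weight $1$ \cite[Partie IV]{de}. For a generic $g$ in this field, we have $g^p\in F_\emptyset$ and $g\in F_{\{g^p\}}$, although $g\notin F_\emptyset$. Thus $A\mapsto F_A$ need not be a closure operator, and $F_A$ need not be algebraically closed in $K$.

What remains true is that $F_A$ is a subfield which is {\em separably} closed in $K$. This is equivalent to \cite[Lemma 1.3]{KP}, and it is the main difficulty in the theorem. In \cite{KP} it is proved by induction on the degree of a minimal polynomial. The induction step has two cases, according to whether the characteristic divides the degree, and each case has its own substitution and two subcases.

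Our new ingredient is a proof of this statement with no induction, cases or computation (Lemma \ref{key}). All elements outside $F_A$ are conjugate, so if one of them is separably algebraic over $F_A$, then all are, with the same degree. The primitive element theorem then makes $K$ a simple extension of $F_A$, which is visibly false. Bounding the degree of an extension in this way is a classical device of Artin; see \cite[Chapter VI, Lemma 1.7]{lang}.

The remaining ingredients are known, and we prove them in full. Lemma \ref{subfield} is essentially \cite[Remark 1.1 and Corollary 1.2]{KP}, where the idea is traced to \cite[Proposition 2.8]{pillay-freegroup}. The generic Tschirnhaus transform in Proposition \ref{transform} is taken from the proof of \cite[Theorem 1.7]{KP}, which itself adapts an earlier argument (see also \cite[Theorem 1]{KTW}). The exchange step is Steinitz's, as in \cite[Lemma 1.5]{KP}. We arrange these so that one statement covers both split and irreducible polynomials, which \cite{KP} treats separately.

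\section{Stable fields of weight 1}

In this section, $K$ has weight $1$. This hypothesis is used directly only in the first lemma.

\begin{lemma}\label{subfield}
$F_A$ is a subfield of $K$ containing $A$.
\end{lemma}
{\em Proof.} By Fact \ref{generics}(i), $A\cup\{0,1\}\subseteq F_A$. Let $G$ be the additive or the multiplicative group of $K$, written multiplicatively in both cases. It suffices to show that $ab^{-1}\in F_A$ for all $a,b\in F_A\cap G$.

First, if $c\in G$ and $g$ is generic over $A,c$, then
\begin{equation}\label{test}
c\in F_A \iff gc \mbox{ forks with } g \mbox{ over } A.
\end{equation}
Indeed, $c\ind_A g$ and $gc$ is generic over $A$. So, by Fact \ref{generics}, $c$ is generic over $A$ iff $c$ is generic over $A,g$, iff $gc$ is generic over $A,g$, iff $gc\ind_A g$.

Now take $g$ generic over $A,a,b$. By (\ref{test}), both $ga$ and $gb$ fork with $g$ over $A$. By weight $1$, they fork with each other over $A$. Since $gb$ is generic over $A,ab^{-1}$ and $ga=(gb)(ab^{-1})$, (\ref{test}) gives $ab^{-1}\in F_A$. \hfill $\blacksquare$

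\begin{lemma}\label{key}
Every element of $K$ which is separably algebraic over $F_A$ belongs to $F_A$.
\end{lemma}
{\em Proof.} Write $F=F_A$, and suppose that $g\in K\setminus F$ is separably algebraic of degree $d$ over $F$. The group $Aut(K/A)$ preserves $F$ setwise and is transitive on $K\setminus F$. Hence every element of $K$ is separably algebraic of degree at most $d$ over $F$. For any $h\in K$, the extension $F(g,h)/F$ has a primitive element, so it has degree at most $d$, and therefore $F(g,h)=F(g)$. Thus $K=F(g)$. But $F_{A\cup\{g\}}$ is a proper subfield of $K$ containing $F$ and $g$, a contradiction. \hfill $\blacksquare$\\

Let $f\in K[X]$ be monic of degree $n$, with distinct roots $\alpha_1,\dots,\alpha_n\in K^{sep}$. For $T\in K[X]$, put
$$f_T=\prod_{i=1}^n\bigl(X-T(\alpha_i)\bigr).$$
This polynomial is fixed by $Gal(K^{sep}/K)$, so it lies in $K[X]$.

\begin{proposition}\label{transform}
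Let $f$ be as above, with $n\geq 2$ and with coefficients in $A$. Let $T=t_0+t_1X+\dots+t_{n-1}X^{n-1}$, where $t_0,\dots,t_{n-1}$ are independent generics over $A$. Then the coefficients $s_0,\dots,s_{n-1}$ of $f_T=X^n+\sum_{j<n}s_jX^j$ are independent generics over $A$.
\end{proposition}
{\em Proof.} The roots $T(\alpha_i)$ of $f_T$ are distinct. Indeed, for $i\ne j$ the equation $T(\alpha_i)=T(\alpha_j)$ could be solved for $t_1$, making $t_1$ algebraic over $A,t_2,\dots,t_{n-1}$.

Put $S=\{s_0,\dots,s_{n-1}\}$. We claim that for every $B\supseteq A$,
\begin{equation}\label{span}
S\subseteq F_B \ \Longrightarrow\ t_0,\dots,t_{n-1}\in F_B.
\end{equation}
If $S\subseteq F_B$, then $f$ and $f_T$ are separable polynomials over $F_B$, so all the $\alpha_i$ and $T(\alpha_i)$ are separably algebraic over $F_B$. By Lagrange interpolation, so are the coefficients of $T$. Lemma \ref{key} now gives (\ref{span}).

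Choose a set $I\subseteq S\cup\{t_0,\dots,t_{n-1}\}$ of $n$ independent generics over $A$ with $|I\setminus S|$ minimal. Suppose that some $t_k$ lies in $I\setminus S$, and put $B=A\cup(I\setminus\{t_k\})$. Then $t_k$ is generic over $B$, so by (\ref{span}) some $s_j$ is generic over $B$. Replacing $t_k$ by $s_j$ in $I$ contradicts minimality. Hence $I\subseteq S$. As $|I|=n$, the $s_j$ are distinct and $I=S$. \hfill $\blacksquare$

\begin{theorem}[Krupi\'nski--Pillay]\label{main}
An infinite stable field whose generic type has weight $1$ is separably closed.
\end{theorem}
{\em Proof.} Suppose that $f\in K[X]$ is monic, separable and irreducible of degree $n\geq 2$. Let $e=(X-c_1)\cdots(X-c_n)$, where $c_1,\dots,c_n\in K$ are distinct. Choose $T$ of degree $n-1$ whose coefficients are independent generics over those of $e$ and $f$.

By Proposition \ref{transform}, the coefficient tuples of $e_T$ and $f_T$ have the same type over $\emptyset$. Since $e_T$ has the root $T(c_1)\in K$, the polynomial $f_T$ also has a root in $K$. That is, $T(\alpha)\in K$ for some root $\alpha$ of $f$. Then $T-T(\alpha)\in K[X]$ has degree $n-1$ and vanishes at $\alpha$, which contradicts the irreducibility of $f$. \hfill $\blacksquare$

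\end{document}
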